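# The local limit of nonlocal multilane traffic models: arbitrary monotone kernels, bounded data and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiarello and Keimer proved that a two-lane nonlocal traffic model with exponential kernel and data of bounded variation converges to the local entropy solution. We prove strong convergence of the averaged densities, uniformly in time, for any number of lanes, every bounded non-increasing kernel, all Lipschitz non-increasing velocities and all bounded data. This is new even for one lane without a source. For two large classes of kernels and velocities, the densities themselves converge strongly and the lane-changing terms may be fully nonlinear. For data of bounded variation we obtain the rate $\sqrt\varepsilon$ in both classes, one of which needs no convexity of the kernel. We show that this rate is optimal.

## 1. Introduction

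### 1.1 The problem

Fix $T>0$ and $N\ge1$, and let $K=[0,1]^N$. For $0<\varepsilon\le\frac12$ and $i=1,\dots,N$ consider
$$
\partial_t\rho_i+\partial_x\big(\rho_iV_i(W_i)\big)=S_i(t,x,\boldsymbol\rho,\mathbf W),\qquad
W_i(t,x)=\int_0^\infty\gamma_i(y)\,\rho_i(t,x+\varepsilon y)\,dy. \tag{1}
$$
The local counterpart is
$$
\partial_tu_i+\partial_xf_i(u_i)=S_i(t,x,\mathbf u,\mathbf u),\qquad f_i(w)=wV_i(w). \tag{2}
$$
Both problems have the initial datum $\boldsymbol\rho_0$. Bold letters denote vectors. We always assume:

- **(A1)** $\gamma_i:(0,\infty)\to[0,\infty)$ is bounded and non-increasing, with integral $1$. We write $\mu_i=-D\gamma_i$, a finite positive measure on $(0,\infty)$.
- **(A2)** $V_i:[0,1]\to\mathbb R$ is Lipschitz and non-increasing.
- **(A3)** $S(t,x,p,w)$ is bounded, measurable, and Lipschitz in $(p,w)\in K^2$ uniformly in $(t,x)$. Moreover $S_i\ge0$ when $p_i=0$, and $S_i\le0$ when $p_i=1$.
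- **(A4)** $\boldsymbol\rho_0:\mathbb R\to K$ is measurable.

A *solution* of (1) is a $K$-valued distributional solution in $C([0,T];L^1_{\rm loc})$. Our theorems hold for every family $\boldsymbol\rho^\varepsilon$ of solutions. The Appendix shows that solutions exist if $S$ is affine in $p$ or if all $V_i\in W^{2,\infty}$. It also recalls why (2) has a unique $K$-valued entropy solution $\mathbf u\in C([0,T];L^1_{\rm loc})$.

### 1.2 Previous results

**Systems.** Chiarello and Keimer [3] treat $N=2$, $\gamma_i(y)=e^{-y}$, $V_i\in W^{2,\infty}$ and data of bounded variation. After normalising the maximal densities, their sources are constant multiples of $(\rho_2-\rho_1)H(\mathbf W,x)$, with $H$ of bounded variation in $x$. They prove that $\boldsymbol\rho^\varepsilon$ and $\mathbf W^\varepsilon$ converge to $\mathbf u$ in $C([0,T];L^1_{\rm loc})$, without a rate. Aggarwal, Holden and Vaidya [1] prove a local limit for a related multilane system with an $x$-independent source. Both papers rely on a uniform total variation bound for $\mathbf W^\varepsilon$.

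**One equation without a source.** More is known in this case.

- Colombo, Crippa, Marconi and Spinolo [5] prove strong convergence of $W^\varepsilon$ for convex kernels and data of bounded variation. The rate is $\sqrt\varepsilon$ if the kernel has a finite first moment. They also show that the total variation of $W^\varepsilon$ can increase for $\gamma=\mathbf 1_{(0,1)}$.
- De Nitti and Huang [7] obtain strong convergence of $\rho^\varepsilon$ itself in the convex setting, for data that are also integrable.
- Coclite, De Nitti and Huang [4] treat $L^1\cap L^\infty$ data and fluxes that are affine on no interval. They prove strong space-time convergence of $W^\varepsilon$ if $\gamma'<0$ a.e. on the whole half-line, or if $\gamma=\mathbf 1_{(0,1)}$ and $V(w)=1-w$. For the exponential kernel they also obtain strong convergence of $\rho^\varepsilon$.
- Keimer and Pflug [8] cover all monotone kernels, bounded data, and more general two-sided velocities through the Hamilton–Jacobi equation. Their convergence is weak-$*$, with a quantitative version for convex or concave fluxes. Weak convergence does not suffice to pass to the limit in the sources of (1).

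### 1.3 New results

**Theorem 1 (all monotone kernels).** *Suppose that $\gamma_1=\dots=\gamma_N$ and that $S$ is affine in $p$. Then $\mathbf W^\varepsilon\to\mathbf u$ in $C([0,T];L^1_{\rm loc})$. Moreover $\boldsymbol\rho^\varepsilon(t)\to\mathbf u(t)$ weakly-$*$ in $L^\infty$, uniformly in $t$.*

Both hypotheses hold in the model of [3]. For the next results we introduce three conditions on a lane $i$:

- **(C)** $\gamma_i$ is convex on $(0,\infty)$.
- **(V)** $V_i\in C^3([0,1])$ and $V_i'<0$ on $[0,1]$.
- **(NR)** Condition (V) holds and the kernel is *non-resonant*:
$$\inf_{|\xi|\ge1}\Psi_i(\xi)>0,\qquad \Psi_i(\xi)=\int(1-\cos\xi y)\,d\mu_i(y).$$

By the Riemann–Lebesgue lemma, a kernel is non-resonant as soon as its pointwise derivative is nonzero on a set of positive measure. An example is $\frac32(1-y^2)_+$.

**Theorem 2 (densities and nonlinear sources).** *Suppose that each lane satisfies (C) or (NR). The kernels may differ, and $S$ need only satisfy (A3). Then $\boldsymbol\rho^\varepsilon\to\mathbf u$ and $\mathbf W^\varepsilon\to\mathbf u$ in $C([0,T];L^1_{\rm loc})$.*

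Theorem 2 contains the main theorem of [3], and needs no regularity in $x$ of the datum or the source.

To state rates, set
$$\omega(x)=\frac1{\cosh x},\qquad \|h\|=\int_{\mathbb R}|h|\,\omega\,dx,$$
$$m_S(\xi)=\int_0^T\Big\|\sup_{p,w}|S(t,\cdot+\xi,p,w)-S(t,\cdot,p,w)|\Big\|\,dt.$$
On bounded subsets of $L^\infty$, convergence in $\|\cdot\|$ is the same as convergence in $L^1_{\rm loc}$.

- **(BV)** $\boldsymbol\rho_0$ has finite total variation, $m_S(\xi)\le C|\xi|$, and $\int y^2\gamma_i\,dy<\infty$ for all $i$.

**Theorem 3 (rates).** *Assume (BV).*

*(a) If all lanes satisfy (NR), or all lanes satisfy (C), then*
$$\sup_{t\le T}\|\mathbf W^\varepsilon-\mathbf u\|+\int_0^T\|\boldsymbol\rho^\varepsilon-\mathbf u\|\,dt\le C\sqrt\varepsilon .$$

*(b) In the setting of Theorem 1, if all lanes satisfy (V), then $\sup_{t\le T}\|\mathbf W^\varepsilon-\mathbf u\|\le C\varepsilon^{1/4}$.*

*(c) The exponent in (a) is optimal. For $N=1$ and $S=0$ there are a velocity satisfying (V) and a Riemann datum such that, for every kernel with finite second moment, $\sup_{t\le T}\|W^\varepsilon-u\|\ge c\sqrt\varepsilon$ for some $c>0$ and all small $\varepsilon$.*

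Vacuum is allowed throughout, and no convexity or nonlinearity of the fluxes is assumed. To our knowledge, the following are new already for $N=1$ and $S=0$:

- strong convergence of $W^\varepsilon$ for all monotone kernels;
- strong convergence of $\rho^\varepsilon$ for non-convex kernels and general bounded data;
- $L^1$ rates with no convexity assumption on either the kernel or the flux.

There are two main new ingredients. Lemma 2 is a rigidity statement: a profile with zero entropy dissipation has constant velocity. Lemma 5 shows that the corrected entropy $\rho\log\rho+\frac12\rho\log|V'(W)|$ controls oscillations of $\rho$ itself.

## 2. Notation and the entropy balance

We omit the superscript $\varepsilon$, and we omit the index $i$ when working in one lane. Constants do not depend on $\varepsilon$, on $t$, or on the parameter $\delta$ used below. Let $\Lambda>0$ be a Lipschitz constant for all $V_i$. Write
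$$v=V(W),\qquad s_i=S_i(t,x,\boldsymbol\rho,\mathbf W),\qquad g_i=S_i(t,x,\mathbf u,\mathbf u),$$
$$h^y(x)=h(x+\varepsilon y),\qquad Ah=\int_0^\infty\gamma(y)h^y\,dy,\qquad Lh=\int(h^y-h)\,d\mu(y).$$
We have $\gamma(y)=\mu((y,\infty))$ a.e. Hence $\mu$ has mass $\gamma_0:=\gamma(0+)$, $\int y\,d\mu=1$, and $Ah(x)=\varepsilon^{-1}\int d\mu(y)\int_x^{x+\varepsilon y}h$. For bounded $h$ this gives
$$\varepsilon\,\partial_xAh=Lh,\qquad\text{in particular}\qquad \varepsilon W_x=L\rho. \tag{3}$$

Define
$$m(\delta)=\sup_{|\xi|\le\delta}\Big(m_S(\xi)+\sup_{t\le T}\|\mathbf u(t,\cdot+\xi)-\mathbf u(t)\|\Big),$$
$$\sigma=\varepsilon+\sum_i\int\big(\min(1,\varepsilon y)+m(\varepsilon y)\big)\big(\gamma_i(y)\,dy+d\mu_i(y)\big).$$
The function $m$ is bounded, and $m(\delta)\to0$ as $\delta\to0$. Indeed, $\{\mathbf u(t)\}$ is compact for $\|\cdot\|$, and the supremum in $m_S$ can be approximated uniformly by a maximum over a finite subset of $K^2$. Hence $\sigma\to0$ as $\varepsilon\to0$. Under (BV) we have $m(\delta)\le C\delta$ (see the Appendix), so $\sigma\le C\varepsilon$.

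The weight satisfies $|\omega'|,|\omega''|\le\omega$ and $\int|\omega(x+\xi)-\omega(x)|\,dx\le2\min(\pi,|\xi|)$. For bounded $h$ it follows that
$$\|h^y\|\le\|h\|+C\|h\|_\infty\min(1,\varepsilon|y|),\qquad \|Ah\|+\|Lh\|\le C\|h\|+C\sigma\|h\|_\infty. \tag{4}$$
By the definition of $\sigma$,
$$\sup_t\big(\|Au-u\|+\|Lu\|\big)+\int_0^T\big(\|Ag-g\|+\|Lg\|\big)\,dt\le C\sigma. \tag{5}$$

Applying $A$ to (1) gives $W_t+\varepsilon^{-1}L(\rho v)=As$. Together with (3), this shows that $W$ is Lipschitz in $(t,x)$ and that
$$W_t+vW_x=\frac1\varepsilon\int\rho^y(v-v^y)\,d\mu+As. \tag{6}$$
In particular $v$ is Lipschitz for fixed $\varepsilon$. Therefore a bounded $h$ with $h_t+(vh)_x$ bounded is Lipschitz along almost every characteristic, and the chain rule for $\partial_t+v\partial_x$ applies to it.

The next identity is a form of the entropy computation in [5, Theorem 1.2] and [4, Proposition 3.1], with a source added.

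**Lemma 1.** *Let $\eta$ be convex and Lipschitz on $[0,1]$. Let $q'=\eta'f'$ and $Q'=\eta'V'$. Then*
$$\eta(W)_t+q(W)_x+\frac1\varepsilon\int\rho^yD_\eta(W,W^y)\,d\mu=\partial_xR_\eta+\eta'(W)As, \tag{7}$$
*where*
$$D_\eta(w,\tilde w)=\int_w^{\tilde w}\big(\eta'(\xi)-\eta'(w)\big)|V'(\xi)|\,d\xi\ge0,$$
$$R_\eta=WQ(W)-A\big(\rho Q(W)\big)=\int\gamma(y)\rho^y\big(Q(W)-Q(W^y)\big)\,dy.$$
*Moreover,*
$$\int_0^T\|d\|\,dt\le C\varepsilon,\qquad\text{where } d:=\int\rho^y(v^y-v)^2\,d\mu. \tag{8}$$

*Proof.* Multiply (6) by $\eta'(W)$ and use
$$\eta'(W)(v-v^y)=Q(W)-Q(W^y)-D_\eta(W,W^y).$$
By (3),
$$\frac1\varepsilon\int\rho^y\big(Q(W)-Q(W^y)\big)d\mu=Q(W)W_x-\partial_xA\big(\rho Q(W)\big)=\partial_xR_\eta-WQ'(W)W_x.$$
Since $q'(w)=\eta'(w)V(w)+wQ'(w)$, this proves (7).

Now take $\eta(w)=w^2/2$. From $|\xi-w|\ge|V(\xi)-V(w)|/\Lambda$ we get
$$D_\eta(w,\tilde w)\ge\frac{(V(w)-V(\tilde w))^2}{2\Lambda}.$$
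The functions $\eta(W)$, $q(W)$, $R_\eta$ and $As$ are bounded uniformly in $\varepsilon$. Testing (7) with $\omega$ gives (8). ∎

## 3. Rigidity

The remainders $R_\eta$ are controlled by
$$r:=\int_0^\infty\gamma(y)\,|v^y-v|\,dy.$$
The dissipation $d$ sees only shifts in the support of $\mu$, which may be a single point, and it degenerates at vacuum. We show that it nevertheless controls $r$.

**Lemma 2.** *Let $\varepsilon=1$ and let $\rho:\mathbb R\to[0,1]$ be measurable. Put $W=A\rho$ and $v=V(W)$. If $d=0$ a.e., then $v$ is constant.*

*Proof.* The functions $W$ and $v$ are Lipschitz, and (A2) gives
$$v'W'\le-(v')^2/\Lambda\quad\text{a.e.} \tag{9}$$

*Step 1: $v'\in L^2(\mathbb R)$.* For $\mu$-a.e. $y$, the Lipschitz function $v^y-v$ vanishes a.e. on $\{\rho^y>0\}$. The derivative of a Lipschitz function vanishes a.e. on its zero set. Hence, for $\mu$-a.e. $y$,
$$\rho(x+y)\big(v'(x+y)-v'(x)\big)=0\quad\text{for a.e. }x. \tag{10}$$
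By (3) and (10),
$$v'W'=\int(\rho^y-\rho)\,v'\,d\mu=\int\big((\rho v')^y-\rho v'\big)\,d\mu=\big(A(\rho v')\big)'.$$
The function $A(\rho v')$ is bounded. Integrating and using (9), we find $v'\in L^2(\mathbb R)$.

*Step 2: $v$ is non-increasing.* Fix one $y>0$ for which (10) holds. At almost every $x$ with $v'(x)>0$, (9) gives $W'(x)<0$. Since
$$W'=\int\rho^{\tilde y}\,d\mu(\tilde y)-\gamma_0\rho,$$
this forces $\rho(x)>0$. Then (10) gives $v'(x-y)=v'(x)$.

Thus $(v')_+(x)\le(v')_+(x-y)$ a.e. For every bounded interval $I$, iteration gives
$$\int_I(v')_+^2\le\int_{I-ny}(v')_+^2\longrightarrow0\qquad(n\to\infty).$$
So $v'\le0$ a.e.

*Step 3: $v$ is constant.* If $v'(x)<0$, then by Step 2 we have $v(x+y)<v(x)$ for all $y>0$. At almost every such $x$, the condition $d(x)=0$ gives $\int\rho(x+y)\,d\mu(y)=0$. Hence $W'(x)\le0$, which contradicts (9). So $v'=0$ a.e. ∎

**Lemma 3.** *In every lane, $\int_0^T\|r\|\,dt\to0$ as $\varepsilon\to0$.*

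*Proof.* Let $\mathcal X$ be the set of measurable functions $\mathbb R\to[0,1]$ with the weak-$*$ topology of $L^\infty$. It is compact and metrizable. With $r$ and $d$ computed for $\varepsilon=1$, define on $\mathcal X$
$$\mathcal O(\rho)=r(0),\qquad\mathcal D(\rho)=\int e^{-|z|}d(z)\,dz.$$

If $\rho_n\to\rho$ in $\mathcal X$, then $v_n\to v$ pointwise and boundedly. So $\mathcal O$ is continuous. For each $y$, the functions $e^{-|z|}(v_n^y-v_n)^2$ converge in $L^1$ and $\rho_n^y$ converges weakly-$*$. Dominated convergence in $y$ then shows that $\mathcal D$ is continuous.

Let $\kappa>0$. By Lemma 2, $\mathcal D>0$ on the compact set $\{\mathcal O\ge\kappa\}$. Hence there is $C_\kappa$ such that $\mathcal O\le\kappa+C_\kappa\mathcal D$ on $\mathcal X$. Applying this to the profile $z\mapsto\rho(t,x+\varepsilon z)$ gives
$$r(t,x)\le\kappa+C_\kappa\int e^{-|z|}d(t,x+\varepsilon z)\,dz.$$
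Since $\omega(x-\varepsilon z)\le e^{|z|/2}\omega(x)$, estimate (8) yields $\int_0^T\|r\|\,dt\le C\kappa+CC_\kappa\varepsilon$. Let $\varepsilon\to0$ and then $\kappa\to0$. ∎

## 4. Comparison with the entropy solution

We compare $W$ with $u$ by doubling variables, following Kružkov [9] and Kuznetsov [10]. As in Bouchut and Perthame [2], only the regularity of $u$ is used.

For $k\in[0,1]$ and $\eta(w)=|w-k|$ we may take
$$q(w,k)=\operatorname{sgn}(w-k)\big(f(w)-f(k)\big),\qquad Q_k(w)=-|V(w)-V(k)|.$$
Write $R_k$ for the corresponding remainder. It is Lipschitz in $k$, and $|R_k|\le r$.

For $0<\delta\le1$ let $\phi_\delta$ be a standard mollifier supported in $[-\delta,\delta]$, and put $\psi(x,z)=\omega(x)\phi_\delta(x-z)$. Let $\mathcal R(\delta)$ be the sum over all lanes of
$$\sup_{t\le T}\Big|\int_0^t\!\!\iint R_{u(\tau,z)}(\tau,x)\,\psi_x(x,z)\,dx\,dz\,d\tau\Big|.$$
Since $\int|\psi_x|\,dz\le C\omega(x)/\delta$, Lemma 3 gives
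$$\mathcal R(\delta)\to0\quad\text{as }\varepsilon\to0,\text{ for each fixed }\delta. \tag{11}$$

**Lemma 4.** *For all $t\le T$,*
$$\|\mathbf W-\mathbf u\|(t)\le C\big(\sigma+m(\delta)\big)+\mathcal R(\delta)+C\int_0^t\|\mathbf W-\mathbf u\|\,d\tau+\sum_i\int_0^t\|A_i(s_i-g_i)\|\,d\tau.$$

*Proof.* In each lane, (7) and the entropy condition for $u$ give
$$|W-k|_t+q(W,k)_x\le\partial_xR_k+\operatorname{sgn}(W-k)As,$$
$$|u-k|_t+q(u,k)_z\le\operatorname{sgn}(u-k)\,g.$$
Take $k=u(\tau',z)$ in the first inequality and $k=W(\tau,x)$ in the second. Test with $\psi$ times a mollifier in $\tau-\tau'$ and a time cutoff, and add. The two source terms sum to at most $|As(\tau,x)-g(\tau',z)|$.

Now let the time mollifier concentrate. This is allowed because $W,u\in C([0,T];L^1_{\rm loc})$, $R_k$ is Lipschitz in $k$, and translations are continuous on $L^1_{\rm loc}$. For $E(t)=\iint|W(t,x)-u(t,z)|\,\psi\,dx\,dz$ we obtain
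$$E(t)\le E(0)+\int_0^t\!\!\iint\Big[q\big(W(x),u(z)\big)(\psi_x+\psi_z)-R_{u(z)}(x)\psi_x+|As(x)-g(z)|\psi\Big].$$

We estimate the terms as follows.

- $E(t)$ differs from $\|W-u\|(t)$ by at most $m(\delta)$, and $\|W-u\|(0)\le C\sigma$ by (5).
- $|\psi_x+\psi_z|\le\psi$ and $|q(w,k)|\le C|w-k|$.
- $|As(x)-g(z)|\le|A(s-g)(x)|+|Ag(x)-g(x)|+|g(x)-g(z)|$. The last two terms contribute at most $C\sigma+Cm(\delta)$.

Summing over the lanes proves the lemma. ∎

**Proof of Theorem 1.** Let $\mathbf e_j$ be the unit vectors, and put
$$c_{ij}=S_i(t,x,\mathbf e_j,\mathbf u)-S_i(t,x,0,\mathbf u).$$
Since $S$ is affine in $p$,
$$s_i-g_i=\big[S_i(t,x,\boldsymbol\rho,\mathbf W)-S_i(t,x,\boldsymbol\rho,\mathbf u)\big]+\sum_jc_{ij}(\rho_j-u_j).$$
The bracket is bounded by $C|\mathbf W-\mathbf u|$. All lanes have the same operator $A$, so
$$\big|A\big(c_{ij}(\rho_j-u_j)\big)-c_{ij}(W_j-Au_j)\big|\le\int\gamma(y)\,|c_{ij}^y-c_{ij}|\,dy.$$
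Also $\int_0^T\|c_{ij}^y-c_{ij}\|\,dt\le Cm(\varepsilon y)$. With (4) and (5) we get
$$\int_0^t\|A(s_i-g_i)\|\,d\tau\le C\sigma+C\int_0^t\|\mathbf W-\mathbf u\|\,d\tau.$$
Lemma 4 and Gronwall's inequality give
$$\sup_t\|\mathbf W-\mathbf u\|\le C\big(\sigma+m(\delta)+\mathcal R(\delta)\big). \tag{12}$$
Let $\varepsilon\to0$, using (11), and then let $\delta\to0$. This proves the strong convergence.

For $\varphi\in L^1(\mathbb R)$ we have, uniformly in $t$,
$$\Big|\int(W-\rho)\varphi\,dx\Big|\le\int\gamma(y)\,\|\varphi^{-y}-\varphi\|_{L^1}\,dy\to0. \tag{13}$$
This proves the weak convergence. ∎

## 5. Strong convergence of the densities

### 5.1 A corrected logarithmic entropy

**Lemma 5.** *Suppose a lane satisfies (V), and put $a=-V'$ and $b=\frac12\log a$. There are $C_1,c>0$ such that*
$$H(\rho,W)=\rho\log\rho+\rho\,b(W)+\tfrac12C_1W^2,\qquad\mathcal E=\int(\rho^y-\rho)^2\,d\mu$$
*satisfy, for $0\le t_1\le t_2\le T$,*
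$$\Big[\int H(\rho,W)\,\omega\,dx\Big]_{t_1}^{t_2}+\frac c\varepsilon\int_{t_1}^{t_2}\|\mathcal E\|\,dt\le C(t_2-t_1). \tag{14}$$
*In particular,*
$$\int_0^T\|(L\rho)^2\|\,dt\le\gamma_0\int_0^T\|\mathcal E\|\,dt\le C\varepsilon. \tag{15}$$

*Proof.* For $0<\kappa\le1$ let $F_\kappa=(\rho+\kappa)\log(\rho+\kappa)+\rho\,b(W)$. The chain rule gives
$$
\begin{aligned}
\partial_tF_\kappa+\partial_x(vF_\kappa)={}&\big(\kappa\log(\rho+\kappa)-\rho\big)v_x+\rho\,b'(W)(W_t+vW_x)\\
&+\big(1+\log(\rho+\kappa)+b(W)\big)s.
\end{aligned}
$$
By (A3) we have $-C\rho\le s\le C$, so the last term is bounded above uniformly in $\kappa$ and $\varepsilon$. Let $\kappa\to0$ with $\varepsilon$ fixed, and use (3) and (6). For $F=\rho\log\rho+\rho\,b(W)$ we get
$$F_t+(vF)_x\le\frac1\varepsilon\int I_y\,d\mu+C,\qquad I_y=a(W)\rho(\rho^y-\rho)+b'(W)\rho\rho^y(v-v^y).$$

Put $\Delta=W^y-W$ and $G=\frac12a(W)\rho^2$. We have $v-v^y=a(W)\Delta+O(\Delta^2)$ and $ab'=a'/2$. Since $a\in C^2$, Taylor's formula gives
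$$I_y=a(W)\rho(\rho^y-\rho)+\tfrac12a'(W)\rho\rho^y\Delta+O(\rho^y\Delta^2),$$
$$G^y-G=\tfrac12a(W)\big((\rho^y)^2-\rho^2\big)+\tfrac12a'(W)(\rho^y)^2\Delta+O(\rho^y\Delta^2).$$
Subtracting,
$$I_y-(G^y-G)=-\tfrac12a(W)(\rho^y-\rho)^2-\tfrac12a'(W)\rho^y(\rho^y-\rho)\Delta+O(\rho^y\Delta^2).$$

Let $c=\frac14\min a$. By Young's inequality and $|\Delta|\le|v^y-v|/\min a$, the right side is at most
$$-c(\rho^y-\rho)^2+C_2\,\rho^y(v^y-v)^2.$$
Integrating in $\mu$ and using (3), we obtain
$$F_t+(vF-AG)_x+\frac c\varepsilon\,\mathcal E\le\frac{C_2}\varepsilon\,d+C.$$

Add $C_1=2\Lambda C_2$ times (7) with $\eta(w)=w^2/2$. The dissipation in (7) absorbs $C_2d/\varepsilon$. All fluxes are bounded uniformly in $\varepsilon$, so testing with $\omega$ proves (14). Since $H$ is bounded, (15) follows from (14) and the Cauchy–Schwarz inequality. ∎

**Lemma 6.** *If a lane satisfies (NR), then for all $h\ge0$,*
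$$\int_0^T\|(\rho^h-\rho)^2\|\,dt\le C(1+h)^2\varepsilon. \tag{16}$$
*Consequently,*
$$\int_0^T\|\rho-W\|\,dt\le C\int\gamma(y)\min\big(1,(1+y)\sqrt\varepsilon\big)\,dy\longrightarrow0. \tag{17}$$

*Proof.* We have $\Psi(n\xi)\le n^2\Psi(\xi)$ for $n\in\mathbb N$. For $0<|\xi|<1$ take $n=\lceil1/|\xi|\rceil$. Non-resonance then gives $\Psi(\xi)\ge c\min(1,\xi^2)$ on $\mathbb R$. Hence
$$1-\cos\xi h\le C(1+h)^2\Psi(\xi).$$
By Plancherel's theorem, every $U\in L^2(\mathbb R)$ satisfies
$$\|U^h-U\|_{L^2}^2\le C(1+h)^2\int\|U^y-U\|_{L^2}^2\,d\mu(y).$$

Take $U=\sqrt\omega\,\rho$. Then
$$U^y-U=\sqrt\omega\,(\rho^y-\rho)+\rho^y\big(\sqrt{\omega^y}-\sqrt\omega\big).$$
The squared $L^2$ norm of the last term is at most $\int|\omega^y-\omega|\,dx\le2\varepsilon y$. Since $\int y\,d\mu=1$, we get
$$\|(\rho^h-\rho)^2\|\le C(1+h)^2\big(\|\mathcal E\|+\varepsilon\big).$$
Now (15) gives (16). Estimate (17) follows because $W-\rho=\int\gamma(y)(\rho^y-\rho)\,dy$. ∎

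### 5.2 Convex kernels

Part (ii) of the next lemma is a localised version, with a source, of the total variation computation in [5, Theorem 1.1]. Recovering $\rho$ from $W$ by Fourier analysis is the idea of [7]. Part (i) implements it through Wiener's theorem.

**Lemma 7.** *If a lane satisfies (C), then:*

*(i) $\|h\|\le C\big(\|Lh\|+\|Ah\|+\sigma\|h\|_\infty\big)$ for every bounded $h$.*

*(ii) $\|L\rho\|(t)\le C\sigma+C\int_0^t\|Ls\|\,d\tau$.*

*Proof.* By convexity, $d\mu=n(y)\,dy$ with $n$ non-increasing. Write $n(y)=\nu((y,\infty))$ a.e., where $\nu\ge0$ and $\int y\,d\nu=\gamma_0$.

(i) Extend $\gamma$ and $n$ by zero to $\mathbb R$, and let $\hat\gamma(\xi)=\int\gamma(y)e^{i\xi y}dy$. Then $\hat\gamma(0)=1$, and $\operatorname{Re}(i\xi\hat\gamma(\xi))=-\Psi(\xi)<0$ for $\xi\ne0$. So $\hat\gamma$ has no zeros.

By Wiener's Tauberian theorem, the translates of $\gamma$ span a dense subspace of $L^1(\mathbb R)$. Choose a finite sum such that $\ell=n-\sum_j\alpha_j\gamma(\cdot-y_j)$ satisfies $\|\ell\|_{L^1}\le\gamma_0/2$. Then
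$$\gamma_0h=-Lh+\sum_j\alpha_j(Ah)^{y_j}+\int\ell(y)h^y\,dy.$$
Since $\int|\ell(y)|\min(1,\varepsilon|y|)\,dy\le C\sigma$, estimate (4) gives
$$\gamma_0\|h\|\le\|Lh\|+C\|Ah\|+\tfrac12\gamma_0\|h\|+C\sigma\|h\|_\infty.$$
This proves (i).

(ii) For $\Phi$ Lipschitz in $x$, define
$$\mathcal T\Phi=\frac1\varepsilon\int\rho^y(\Phi-\Phi^y)\,d\mu=\frac1{\varepsilon^2}\int d\nu(y)\int_x^{x+\varepsilon y}\rho(\xi)\big(\Phi(x)-\Phi(\xi)\big)\,d\xi.$$
The inner integral has Lipschitz constant at most $2\varepsilon y\operatorname{Lip}\Phi$ in $x$. So $\mathcal T\Phi$ is Lipschitz in $x$, and
$$\partial_x\mathcal T\Phi=\frac1{\varepsilon^2}\int\rho^y(\Phi-\Phi^y)\,d\nu+\frac{\Phi_x}\varepsilon\int\rho^y\,d\mu.$$

Let $\Sigma(t,x)=\int_0^x|v_x|$. Then $|v-v^y|\le\Sigma^y-\Sigma$ and $\operatorname{sgn}(W_x)v_x=-\Sigma_x$. Therefore
$$\operatorname{sgn}(W_x)\,\partial_x\mathcal Tv\le-\partial_x\mathcal T\Sigma.$$
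Differentiating (6) gives $(W_x)_t+(vW_x)_x=\partial_x\mathcal Tv+\varepsilon^{-1}Ls$. The right side is bounded, so the chain rule yields
$$|W_x|_t+\big(v|W_x|+\mathcal T\Sigma\big)_x\le\varepsilon^{-1}|Ls|.$$
Moreover
$$|\mathcal T\Sigma|\le\frac1\varepsilon\int(\Sigma^y-\Sigma)\,d\mu=A|v_x|\le\Lambda A|W_x|.$$
Test with $\varepsilon\omega$ and use (3), (4) and (5). This gives
$$\|L\rho\|(t)\le C\sigma+C\int_0^t\|L\rho\|\,d\tau+\int_0^t\|Ls\|\,d\tau.$$
Gronwall's inequality proves (ii). ∎

### 5.3 Proof of Theorem 2

Split the lanes into two sets $\mathcal C$ and $\mathcal N$, on which (C) and (NR) hold respectively. Put
$$X(t)=\|\mathbf W-\mathbf u\|+\sum_{i\in\mathcal C}\|L_i\rho_i\|,\qquad\lambda=\sum_{i\in\mathcal N}\int_0^T\|\rho_i-W_i\|\,dt.$$
By (17), $\lambda\to0$. Lemma 7(i) with $h=\rho_i-u_i$, together with (5), gives
$$\|\rho_i-u_i\|\le C(X+\sigma)\qquad(i\in\mathcal C). \tag{18}$$
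Hence
$$\int_0^t\|\boldsymbol\rho-\mathbf u\|\,d\tau\le C(\sigma+\lambda)+C\int_0^tX\,d\tau.$$

Since $|s_i-g_i|\le C(|\boldsymbol\rho-\mathbf u|+|\mathbf W-\mathbf u|)$, estimates (4) and (5) give a bound of the same form for $\int_0^t\|A_i(s_i-g_i)\|$ and for $\int_0^t\|L_is_i\|$. Lemma 4, Lemma 7(ii) and Gronwall's inequality now yield
$$\sup_tX+\int_0^T\|\boldsymbol\rho-\mathbf u\|\,dt\le C\big(\sigma+\lambda+m(\delta)+\mathcal R(\delta)\big). \tag{19}$$
Letting $\varepsilon\to0$ and then $\delta\to0$ shows that the left side tends to zero. This proves the claim for $\mathbf W$ and, by (18), for $\rho_i$ with $i\in\mathcal C$.

It remains to prove uniformity in time for a lane in $\mathcal N$. Let $\varepsilon_n\to0$ and $t_n\to t$. It suffices to show that $\rho^{\varepsilon_n}(t_n)\to u(t)$ along a subsequence.

We know that $W^{\varepsilon_n}(t_n)\to u(t)$ strongly. By (13), $\rho^{\varepsilon_n}(t_n)\to u(t)$ weakly-$*$. By (19), along a subsequence $\rho^{\varepsilon_n}(\tau)\to u(\tau)$ strongly for a.e. $\tau$, and trivially for $\tau=0$.

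Apply (14) on $[\tau,t_n]$ for such a $\tau<t$, or for $\tau=0$ if $t=0$. This gives
$$\limsup_n\int H(\rho^{\varepsilon_n},W^{\varepsilon_n})(t_n)\,\omega\,dx\le\int H(u,u)(\tau)\,\omega\,dx+C(t-\tau).$$
Let $\tau\to t$. The integrals of $\rho\,b(W)$ and $W^2$ converge, so
$$\limsup_n\int(\rho^{\varepsilon_n}\log\rho^{\varepsilon_n})(t_n)\,\omega\,dx\le\int(u\log u)(t)\,\omega\,dx.$$
The function $p\log p-p^2/2$ is convex on $[0,1]$, so its integral is weakly lower semicontinuous. It follows that
$$\limsup_n\int\rho^{\varepsilon_n}(t_n)^2\,\omega\,dx\le\int u(t)^2\,\omega\,dx.$$
Together with weak convergence, this gives strong convergence in $L^2(\omega\,dx)$. ∎

## 6. Proof of Theorem 3

Throughout this section (BV) holds, so $m(\delta)\le C\delta$ and $\sigma\le C\varepsilon$.

### 6.1 A sharper bound for the remainder

In each lane put
$$\Gamma(y)=\int_y^\infty\gamma,\qquad\beta=\int_0^\infty\Gamma,\qquad Bh=\int_0^\infty\Gamma(y)h^y\,dy,\qquad Z=B\rho-\beta W.$$
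By (BV), $\int(1+y)\Gamma\,dy<\infty$. In particular $Z$ is bounded uniformly in $\varepsilon$. As in (3), we have $\varepsilon\partial_xBh=Ah-h$.

**Lemma 8.** $\displaystyle\ \mathcal R(\delta)\le\frac C\delta\Big(\varepsilon+\sum_i\int_0^T\|Z_i\,L_i\rho_i\|\,dt\Big).$

*Proof.* We have
$$R_k=(W-\rho)Q_k(W)-\varepsilon\partial_xB\big(\rho Q_k(W)\big),\qquad W-\rho=\varepsilon\partial_x(Z+\beta W).$$
Therefore
$$R_k=\varepsilon\partial_xP_k-\varepsilon Z\,\partial_xQ_k(W),\qquad P_k=ZQ_k(W)+\beta\int_0^WQ_k(w)\,dw-B\big(\rho Q_k(W)\big).$$
The second term of $R_k$ is bounded by $\Lambda|Z\,L\rho|$ for every $k$. It contributes at most $C\delta^{-1}\int_0^T\|Z\,L\rho\|\,dt$.

In the first term, integrate by parts in $x$ for fixed $z$. The function $P_k$ is bounded and Lipschitz in $k$, uniformly in $\varepsilon$. Also
$$\int\psi_{xx}\,dz=\omega'',\qquad|\psi_{xx}|\le C\delta^{-3}\omega(x)\mathbf 1_{|x-z|\le\delta}.$$
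So at each time
$$\Big|\iint P_{u(z)}(x)\psi_{xx}\Big|\le\Big|\int P_{u(x)}(x)\,\omega''\,dx\Big|+C\iint|u(z)-u(x)|\,|\psi_{xx}|\le C+\frac{Cm(\delta)}{\delta^2}\le\frac C\delta.$$
The first term therefore contributes at most $C\varepsilon/\delta$. ∎

### 6.2 Upper bounds

**Part (b).** Since $Z$ is bounded, (15) gives $\int_0^T\|Z\,L\rho\|\,dt\le C\sqrt\varepsilon$. By (12) and Lemma 8,
$$\sup_t\|\mathbf W-\mathbf u\|\le C\big(\delta+\sqrt\varepsilon/\delta\big).$$
Take $\delta=\varepsilon^{1/4}$.

**Part (a).** It suffices to prove, in every lane, that
$$\int_0^T\|Z\,L\rho\|\,dt\le C\varepsilon. \tag{20}$$
Indeed, $\lambda\le C\sqrt\varepsilon$ by (17). Then (19) and Lemma 8 with $\delta=\sqrt\varepsilon$ give the result.

*All lanes satisfy (NR).* Since $\int(\Gamma-\beta\gamma)\,dy=0$, we have
$$Z=\int(\Gamma-\beta\gamma)(y)\,(\rho^y-\rho)\,dy.$$
Minkowski's inequality and (16) give $\int_0^T\|Z^2\|\,dt\le C\varepsilon$. Together with (15) and the Cauchy–Schwarz inequality, this proves (20).

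*All lanes satisfy (C).* Let $Y=\sum_i\|L_i\rho_i\|$. In each lane, $h=\rho-W$ satisfies
$$Lh=L\rho-A(L\rho),\qquad Ah=-B(L\rho).$$
Lemma 7(i) and (4) give $\|\boldsymbol\rho-\mathbf W\|\le C(Y+\varepsilon)$. Also $W^y-W=\int_0^y(L\rho)^{\tilde y}\,d\tilde y$. Using (4) again,
$$\|\mathbf W^y-\mathbf W\|+\|\boldsymbol\rho^y-\boldsymbol\rho\|\le C(1+y)^2(Y+\varepsilon).$$
We have $\int y^2d\mu_i=2\int y\gamma_i\,dy<\infty$ and $m_S(\xi)\le C|\xi|$. Hence
$$\int_0^t\|L_is_i\|\,d\tau\le C\varepsilon+C\int_0^tY\,d\tau.$$
Lemma 7(ii) and Gronwall's inequality give $Y\le C\varepsilon$. Since $Z$ is bounded, (20) follows.

### 6.3 Optimality

Take $N=1$ and $S=0$. Let $V$ be smooth with $V'<0$ on $[0,1]$ and $V(w)=1/w$ on $[\frac12,1]$. Let $\rho_0=\frac12+\frac12\mathbf 1_{x>0}$.

The flux is constant on $[\frac12,1]$, so $u(t)=\rho_0$. The scalar nonlocal problem has a unique solution, which stays between the infimum and the supremum of its datum [8, Theorem 2.2]. Thus $\frac12\le\rho,W\le1$. Put
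$$\Theta=\varepsilon+\sup_t\|W(t)-\rho_0\|.$$
We bound the entropy dissipation above and below in terms of $\Theta$.

*Upper bound.* Use (7) with $\eta(w)=w^2/2$. Here $q(W)$ is constant and $\rho^yD_\eta(W,W^y)\ge\frac14(W^y-W)^2$. By (4), $\|W^y-W\|\le C(\Theta+\varepsilon y)$, so $\|R_\eta\|\le C\Theta$. Also $\|\eta(W(T))-\eta(W(0))\|\le2\Theta$. Testing with $\omega$ gives
$$\frac1\varepsilon\int_0^T\!\!\int\|(W^y-W)^2\|\,d\mu\,dt\le C\Theta. \tag{21}$$

*Lower bound.* Fix $y_0$ with $\mu((0,y_0])>0$. Let $M=\max(y_0,8\cosh2)$ and $l=M\Theta$. If $l>1$, then $\Theta>1/M$ and there is nothing to prove. Otherwise let $\zeta(x)=(1-|x|/l)_+$. For $0<y\le y_0$ we have $h:=\varepsilon y\le l$, and
$$
\begin{aligned}
\int\zeta\,(W^y-W)\,dx&=\frac12\int_{-h}^0\zeta\,dx+\int\big(\zeta(x-h)-\zeta(x)\big)(W-\rho_0)\,dx\\
&\ge\frac h4-\frac hl\,\Theta\cosh2\ \ge\ \frac h8.
\end{aligned}
$$
By the Cauchy–Schwarz inequality, $\|(W^y-W)^2\|\ge c\,\varepsilon^2y^2/\Theta$ at every time.

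Inserting this in (21) gives $c\,\varepsilon/\Theta\le C\Theta$. So $\Theta\ge c\sqrt\varepsilon$, which proves (c) for small $\varepsilon$. ∎

**Remark (resonant kernels).** The constant in (17) does not depend on the datum. Such an estimate fails for $\gamma=\mathbf 1_{(0,1)}$. With $S=0$, the function
$$\rho=\tfrac12+\tfrac12\cos\big(2\pi(x-V(\tfrac12)t)/\varepsilon\big)$$
solves (1) with $W\equiv\frac12$. Theorems 1 and 3(b) apply to this kernel. We do not decide whether $\rho^\varepsilon$ itself converges strongly for every fixed datum, or whether the exponent $\frac14$ can be improved.

## Appendix. Existence of solutions

Extend $S$ to all $(p,w)$ by composing with the projection onto $K^2$. Extend each $f_i$ to a Lipschitz function on $\mathbb R$.

### The local problem

We use the classical theory of Kružkov [9], in its standard extension to a Lipschitz flux and a bounded source $g(t,x)$. For bounded data, $u_t+f(u)_x=g$ has a unique bounded entropy solution in $C([0,T];L^1_{\rm loc})$, and two such solutions satisfy
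$$\|u-\tilde u\|(t)\le C\|u-\tilde u\|(0)+C\int_0^t\|g-\tilde g\|\,d\tau. \tag{22}$$

Picard iteration on the source gives a unique entropy solution of (2). The entropies $(u_i-1)_+$ and $(-u_i)_+$, with the sign conditions in (A3), show that it takes values in $K$. Applying (22) to $\mathbf u$ and $\mathbf u(\cdot,\cdot+\xi)$ and using Gronwall's inequality gives $m(\delta)\le C\delta$ under (BV).

### The nonlocal problem

Fix $\varepsilon$; constants may now depend on it. Let $\chi_n(t)$ be the indicator of $\bigcup_{j\ge0}[2j/n,(2j+1)/n)$, and solve the split problem
$$\partial_t\rho_i+2\chi_n\,\partial_x\big(\rho_iV_i(W_i)\big)=2(1-\chi_n)S_i(t,x,\boldsymbol\rho,\mathbf W).$$
Where $\chi_n=1$ the equations decouple. Each then has a $[0,1]$-valued solution, continuous in time into $L^1_{\rm loc}$, by [5, Proposition 2.1]. Where $\chi_n=0$, Picard iteration in the supremum norm gives a solution, which stays in $K$ by (A3).

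The functions $\mathbf W^n$ are uniformly Lipschitz, and the maps $t\mapsto\boldsymbol\rho^n(t)$ are weakly-$*$ equicontinuous. Along a subsequence, $\mathbf W^n\to\mathbf W$ locally uniformly and $\boldsymbol\rho^n(t)\to\boldsymbol\rho(t)$ weakly-$*$ uniformly in $t$, with $W_i=A_i\rho_i$. Hence both $2\chi_n\boldsymbol\rho^n$ and $2(1-\chi_n)\boldsymbol\rho^n$ converge weakly-$*$ to $\boldsymbol\rho$.

*Affine sources.* If $S$ is affine in $p$, these convergences suffice to pass to the limit. Strong continuity in time follows from the representation of $\boldsymbol\rho$ along characteristics.

*General sources and $V_i\in W^{2,\infty}$.* We show that $\boldsymbol\rho^n$ converges strongly. Let $\varpi$ be the image of $\sum_i(\mu_i+\gamma_i\,dy)$ under $y\mapsto\varepsilon y$, normalised to mass one. Put $\tilde\omega=\sum_{j\ge0}2^{-j}\varpi^{*j}*\omega$. Then $\tilde\omega\in L^1$, $|\tilde\omega'|\le\tilde\omega$ and $\varpi*\tilde\omega\le2\tilde\omega$.

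Let $k_h(\xi)=h/(\pi(h^2+\xi^2))$, so that $|\xi k_h'|\le2k_h$. Set
$$J_h(t)=\sum_i\iint|\rho_i^n(t,x)-\rho_i^n(t,z)|\,\tilde\omega(x)k_h(x-z)\,dx\,dz.$$
Along characteristics, $\rho_i^n$ has the derivative
$$\mathcal F_i=-2\chi_n\varepsilon^{-1}\rho_i^nV_i'(W_i^n)L_i\rho_i^n+2(1-\chi_n)S_i.$$
This satisfies
$$
\begin{aligned}
|\mathcal F_i(x)-\mathcal F_i(z)|\le{}& C|\boldsymbol\rho^n(x)-\boldsymbol\rho^n(z)|+C\int|\boldsymbol\rho^n(x+\xi)-\boldsymbol\rho^n(z+\xi)|\,d\varpi(\xi)\\
&+2\sup_{p,w}|S(t,x,p,w)-S(t,z,p,w)|.
\end{aligned}
$$
The velocities are uniformly bounded and Lipschitz in $x$. With the properties of $\tilde\omega$ and $k_h$, this gives
$$J_h(t)\le J_h(0)+C\int_0^tJ_h\,d\tau+o(1)\qquad(h\to0),$$
uniformly in $n$ and $t$. Hence $\sup_{n,t}J_h\to0$ as $h\to0$.

For fixed $h$, the functions $k_h*\boldsymbol\rho^n$ converge locally uniformly. Therefore $\boldsymbol\rho^n\to\boldsymbol\rho$ in $C([0,T];L^1_{\rm loc})$, and $\boldsymbol\rho$ solves (1).
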